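\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Si}{Si}

\title[Spectral variation]
{Spectral variation of normal matrices and of commuting tuples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The eigenvalues of two normal matrices $A,B$ of any order can be paired
so that paired eigenvalues differ by at most $1.56\,\|A-B\|$. The best
constant known before was $2.9038\ldots$ For $N$-tuples of commuting
Hermitian matrices, we prove that the least constant in the corresponding
inequality has the exact order of growth $\sqrt N$.
\end{abstract}

\maketitle

\section{Introduction}

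Let $A$ and $B$ be normal $n\times n$ matrices with eigenvalues
$\alpha_1,\dots,\alpha_n$ and $\beta_1,\dots,\beta_n$, repeated according
to multiplicity. The optimal matching distance between their spectra is
\begin{equation}\label{dist}
d(A,B)=\min_{\nu}\max_{i}|\alpha_i-\beta_{\nu(i)}|,
\end{equation}
where $\nu$ runs over all permutations. The spectral variation problem
asks for the least constant $c$, independent of $n$, such that
\begin{equation}\label{sv}
d(A,B)\le c\,\|A-B\|
\end{equation}
in the operator norm.

For Hermitian matrices \eqref{sv} holds with constant $1$, by Weyl's
theorem. The same was long expected for normal matrices, until
J.~Holbrook \cite{Ho} found a $3\times3$ counterexample. An example of
G.~Krause gives $c>1.018$; see \cite[Ch.~VI]{Bh} for this and for the
history of the question.

R.~Bhatia, C.~Davis and A.~McIntosh \cite{BDM} proved in 1983 that $c$ is
finite. If $P$ and $Q$ are spectral projections of $A$ and $B$ for two
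sets at distance $\delta$, they show that
\begin{equation}\label{PQ}
\|PQ\|\le C\,\|A-B\|/\delta ,
\end{equation}
and Hall's marriage theorem then gives $c\le C$. Their constant $C$ is the
value of an extremal problem for the Fourier transform. R.~Bhatia,
C.~Davis and P.~Koosis \cite{BDK} bounded it by $2.91$, and
L.~H\"ormander and B.~Bernhardsson \cite{HB} computed it, which gave
\begin{equation}\label{old}
c\le 2.9038\ldots
\end{equation}
This is the dimension-free bound quoted in the recent paper of Q.~Tang
\cite{Ta}, who obtains estimates in terms of Ky Fan norms of $A-B$.
No proof through \eqref{PQ} can give less than $\pi/2$, because
R.~McEachin \cite{Mc} showed that $C\ge\pi/2$ already for Hermitian
matrices.

Our first result, Theorem~\ref{T1}, is
\begin{equation}\label{new}
c<1.56<\pi/2 .
\end{equation}
We do not determine the exact value of $c$.

A normal matrix is a pair of commuting Hermitian matrices, so the problem
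extends to $N$-tuples. By a \emph{commuting tuple} we mean a family
$A=(A_1,\dots,A_N)$ of commuting Hermitian matrices. Its joint eigenvalues
lie in Euclidean $\mathbb R^N$, and \eqref{dist} still makes sense. Let
$c_N$ be the least constant such that
\begin{equation}\label{cN}
d(A,B)\le c_N\Big\|\sum_{j=1}^N(A_j-B_j)^2\Big\|^{1/2}
\end{equation}
for commuting tuples $A,B$ of any order $n$. Thus $c_1=1$. A.~McIntosh and
A.~Pryde \cite{MP} carried the Fourier method over to tuples, with
constants depending on $N$; see also \cite{Pr}. For the Frobenius norm,
R.~Bhatia and T.~Bhattacharyya \cite{BB} showed that the constant is $1$
for every $N$. As far as we know, it has not been decided whether $c_N$ is
bounded. Theorem~\ref{T2} settles this and gives the order of growth:
\begin{equation}\label{order}
c_N\asymp\sqrt N .
\end{equation}

The proof of the upper bounds resembles one in the paper of P.~Djakov and
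B.~Mityagin \cite{DM} on Riesz projections of Hill operators with singular
potentials. There the projections are given by an operator-valued
integral, and taking norms under the integral sign loses too much. The
authors therefore integrate first, entry by entry, which annihilates many
terms, and estimate only what is left. The proof of \eqref{PQ} takes norms under
the integral sign. We instead integrate the unitary matrices
$e^{-it\cdot A}e^{it\cdot B}$ against a kernel that annihilates every
entry joining two distant eigenvalues. If there is no good matching, the
resulting matrix is singular. A null vector gives a map into the unit
sphere with small gradient and zero weighted mean, and weighted Poincar\'e
inequalities (Section~3) show that such a map cannot exist. The lower
bound in \eqref{order} needs a separate construction, which combines an
index-one projection with a binary code.

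\section{Main results}

\begin{Theorem}\label{T1}
For all normal matrices $A,B$ of the same order,
$$d(A,B)\le 1.56\,\|A-B\|.$$
More precisely, $c\le c_2<1.56$.
\end{Theorem}

\begin{Theorem}\label{T2}
There is an absolute constant $a>0$ such that
\begin{equation}\label{T2eq}
a\sqrt N\le c_N\le4\sqrt N,\qquad N\ge1 .
\end{equation}
Moreover, $\limsup_{N\to\infty}c_N/\sqrt N\le1$.
\end{Theorem}

In this section we reduce the theorems to a few lemmas. These are proved
in Section~3, and the argument is completed in Section~4.

For any tuple of operators $T=(T_1,\dots,T_N)$ we put
$$\|T\|=\Big\|\sum_jT_j^*T_j\Big\|^{1/2}.$$
This is the norm of the operator $u\mapsto(T_1u,\dots,T_Nu)$. It does not
increase when all $T_j$ are multiplied, on either side, by the same
contraction, and the norm of a direct sum of tuples is the largest of
their norms. We write $[p,T]=([p,T_j])_j$ and $t\cdot T=\sum t_jT_j$.

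Let $A,B$ be commuting tuples, let $v=\|A-B\|$, and set
$$U(t)=e^{-it\cdot A}e^{it\cdot B},\qquad t\in\mathbb R^N.$$
Since the members of each tuple commute,
$$\partial_jU(t)=-i\,e^{-it\cdot A}(A_j-B_j)\,e^{it\cdot B}.$$
Hence, for every unit vector $u$, the smooth map $w(t)=U(t)u$ satisfies
\begin{equation}\label{w}
\|w(t)\|=1,\qquad
\|\nabla w(t)\|^2:=\sum_j\|\partial_jw(t)\|^2\le v^2,
\qquad t\in\mathbb R^N .
\end{equation}

Call a kernel $k\in L^1(\mathbb R^N)$ \emph{admissible} if
$$\hat k(\xi):=\int k(t)e^{it\cdot\xi}\,dt=0\qquad\text{for }|\xi|\ge1 .$$

\begin{Lemma}\label{null}
If $d(A,B)\ge1$ and $k$ is admissible, then there is a unit vector $u$
such that $w(t)=U(t)u$ satisfies
\begin{equation}\label{zero}
\int k(t)w(t)\,dt=0 .
\end{equation}
\end{Lemma}

\begin{proof}
Let $(a_i)$ and $(b_l)$ be orthonormal bases of joint eigenvectors of $A$
and $B$, with eigenvalues $\alpha_i$ and $\beta_l$. Put
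$K=\int k(t)U(t)\,dt$. Integrating each entry, we get
\begin{equation}\label{entries}
\langle Kb_l,a_i\rangle=\hat k(\beta_l-\alpha_i)\,\langle b_l,a_i\rangle .
\end{equation}
For every permutation $\nu$ there is an $i$ with
$|\alpha_i-\beta_{\nu(i)}|\ge1$. So every term in the expansion of the
determinant of \eqref{entries} vanishes, and $K$ has a null vector.
\end{proof}

The next two lemmas show that \eqref{w} and \eqref{zero} are incompatible
for small $v$. In both of them $w$ is an arbitrary smooth map from
$\mathbb R^N$ to a Hilbert space.

\begin{Lemma}\label{plane}
For $N=2$ there is an admissible kernel $k$ such that \eqref{w} and
\eqref{zero} imply
$$6.155\,v^2\ge2.53 .$$
\end{Lemma}

\begin{Lemma}\label{gauss}
Let $N\ge1$ and $\sigma>0$, and let $\eta$ be the probability that a
standard Gaussian vector in $\mathbb R^N$ has length greater than
$\sigma$. There is an admissible kernel $k$ such that \eqref{w} and
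\eqref{zero} imply
$$\sigma^2v^2\ge1-4\eta .$$
\end{Lemma}

For the lower bound we have to move an eigenvalue a long way by a small
perturbation. The following lemma does this, given a path of almost
commuting projections. The telescoping in its proof is a familiar device
in operator approximation; compare \cite{Be,Vo}.

\begin{Lemma}\label{path}
Let $Y(\tau)$ be commuting tuples and $p(\tau)$ orthogonal projections in
a finite-dimensional space, both continuous in $\tau\in[0,1]$. Suppose
that $\|[p(\tau),Y(\tau)]\|\le v$ for all $\tau$, and that this commutator
vanishes for $\tau=0,1$. For these two values let $Y'(\tau)$ be the
restriction of $Y(\tau)$ to $\Ran p(\tau)$.

Then for every $\varepsilon>0$ there are a finite direct sum $G$ of
tuples $Y(\tau)$ and commuting tuples $A$, $B$, unitarily equivalent to
$Y'(0)\oplus G$ and $Y'(1)\oplus G$ respectively, with
$\|A-B\|\le2v+\varepsilon$.
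\end{Lemma}

The projections will come from the following model. On $\mathbb C^3$, with
basis $e_0,e_1,e_2$, define Hermitian matrices
$$
\mathsf x=\begin{pmatrix}0&1&0\\1&0&0\\0&0&0\end{pmatrix},\qquad
\mathsf d=\begin{pmatrix}0&0&0\\0&0&1\\0&1&0\end{pmatrix},\qquad
\mathsf g=\begin{pmatrix}1&0&0\\0&1&0\\0&0&-1\end{pmatrix}.
$$
Let $\mathcal E=(\mathbb C^3)^{\otimes M}$, with the orthonormal basis
$e_\omega$, $\omega\in\{0,1,2\}^M$. Let $\mathcal E_\ell$ be the span of
those $e_\omega$ for which $\omega$ has at most $\ell$ nonzero letters.
Let $X_j$ be $\mathsf x$ acting on the $j$-th factor, and put
$$X=(X_1,\dots,X_M),\qquad \Gamma=\mathsf g^{\otimes M}.$$
Then $X$ is a commuting tuple, and it commutes with $\Gamma$.

\begin{Lemma}\label{bott}
There is an absolute constant $C_0$ with the following property. For
$1\le\ell\le M$ there is a Hermitian operator $\Delta$ on $\mathcal E$
such that

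{\rm(a)} $\frac12(I-\Gamma)+\Delta$ is an orthogonal projection;

{\rm(b)} $\Ran\Delta\subset\mathcal E_{\ell-1}$ and $\tr\Delta=1$;

{\rm(c)} $\|[\Delta,X]\|\le C_0\sqrt{M/\ell}$.
\end{Lemma}

\section{Technical inequalities and proofs of the lemmas}

We begin with an inequality on the unit disc $\mathbb D\subset\mathbb R^2$.
Put $r=|t|$ and $y=1-r^2$. On functions of $y$, the normalized area
measure $dt/\pi$ becomes $dy$ on $[0,1]$. Let
\begin{equation}\label{b}
b(y)=16y^2-\frac{28}{5}\,y-\frac1{100}\,y(1-y),\qquad
\int_0^1b(y)\,dy=\frac{1519}{600}>2.53 .
\end{equation}

\begin{Lemma}\label{disc}
For every smooth map $w$ from $\overline{\mathbb D}$ to a Hilbert space,
\begin{equation}\label{discineq}
\int_{\mathbb D}b(y)\|w\|^2\,\frac{dt}{\pi}\le
\int_{\mathbb D}y^3\|\nabla w\|^2\,\frac{dt}{\pi}
+\frac{21}{5}\,\Big\|\int_{\mathbb D}2y\,w\,\frac{dt}{\pi}\Big\|^2 .
\end{equation}
\end{Lemma}

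\begin{proof}
Write $w=f+g$, where $f$ is the mean of $w$ over circles centered at $0$.
Then $f$ is a $C^1$ function of $y$, while $g$ has mean zero on every such
circle and $g(0)=0$. The first two integrals in \eqref{discineq} split
into a part for $f$ and a part for $g$, and the last one involves only
$f$. So we may treat $f$ and $g$ separately.

\emph{The radial part.} Here
$\|\nabla f\|^2=4(1-y)\|f'\|^2$, where $f'=df/dy$. The operator
$$\varphi\mapsto-y^{-2}\big(4(1-y)y^3\varphi'\big)'$$
is symmetric on polynomials in $L^2([0,1],y^2dy)$, and it maps $y^j$ to
$4j(j+3)y^j-4j(j+2)y^{j-1}$. Its eigenfunctions are therefore the
orthogonal (Jacobi) polynomials for this weight, with eigenvalues
$0,16,40,\dots$ Expanding in them, and approximating $f$ by polynomials
in $C^1$, we obtain
\begin{equation}\label{jac}
\int_0^14(1-y)y^3\|f'\|^2dy\ge
16\int_0^1y^2\|f\|^2dy-\frac{16}{3}\|\tilde f\|^2,
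\end{equation}
where $\tilde f=3\int_0^1y^2f\,dy$.

Let $\bar f$ and $\rho^2$ be the mean and the variance of $f$ for the
probability measure $2y\,dy$. For this measure the function $3y/2$ has
mean $1$ and variance $1/8$, and $\tilde f$ is the mean of $(3y/2)f$.
Hence $\|\tilde f\|\le\|\bar f\|+\rho/\sqrt8$. Since
$\frac17+\frac18\cdot\frac5{14}=\frac3{16}$, the Cauchy inequality gives
\begin{equation}\label{cs}
\frac{16}{3}\|\tilde f\|^2\le7\|\bar f\|^2+\frac{14}{5}\rho^2
=\frac{28}{5}\int_0^1y\|f\|^2dy+\frac{21}{5}\|\bar f\|^2 .
\end{equation}
As $b(y)\le16y^2-\frac{28}5y$, inequalities \eqref{jac} and \eqref{cs}
prove \eqref{discineq} for $f$.

\emph{The nonradial part.} By Wirtinger's inequality, on each circle the
mean of $\|\nabla g\|^2$ is at least the mean of
$\|\partial_rg\|^2+r^{-2}\|g\|^2$. So it suffices to show that, along
each radius,
\begin{equation}\label{hardy}
\int_0^1y^3\Big(\|\partial_rg\|^2+\frac{\|g\|^2}{r^2}\Big)r\,dr
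\ge\int_0^1b(y)\|g\|^2\,r\,dr .
\end{equation}
Put $\chi=1/r-2\kappa r/y$ with $\kappa=11/20$. Then
$ry^3\chi=y^3-2\kappa r^2y^2$, and
\begin{align*}
\frac{d}{dr}(ry^3\chi)+ry^3\chi^2
&=\frac{y^3}{r}-r\big[(6+8\kappa)y^2-(8\kappa+4\kappa^2)r^2y\big]\\
&=\frac{y^3}{r}-r\,b(y).
\end{align*}
Expand the nonnegative integral
$\int_0^1y^3\|\partial_rg-\chi g\|^2r\,dr$ and integrate the cross term by
parts. The boundary terms vanish, because $g=0$ at $r=0$ and $y=0$ at
$r=1$. The result is \eqref{hardy}.
\end{proof}

Next we need the function that underlies the bound $2.91$ of \cite{BDK}:
\begin{equation}\label{m}
m(r)=\frac{\cos r}{1-4r^2/\pi^2}
=\frac\pi2\int_0^1\cos\frac{\pi s}{2}\,\cos rs\,ds .
\end{equation}

\begin{Lemma}\label{kernel}
The kernel $k(t)=-m'(|t|)/(2\pi|t|)$ is admissible on $\mathbb R^2$. If
$R=9/2$ and $m_0(r)=(1-r^2/R^2)_+^2$, then
\begin{equation}\label{L1}
\int_0^\infty|m(r)-m_0(r)|\,dr<0.51 .
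\end{equation}
\end{Lemma}

\begin{proof}
The kernel is continuous and $O(|t|^{-3})$, hence integrable. By
\eqref{m},
$$k(t)=\frac14\int_0^1s\cos\frac{\pi s}{2}\;\frac{\sin s|t|}{|t|}\,ds,$$
and
$$\frac{\sin s|t|}{|t|}=\frac1{2\pi}\int_{|\xi|<s}
\frac{e^{-it\cdot\xi}\,d\xi}{\sqrt{s^2-|\xi|^2}} .$$
So $k$ is the Fourier transform of an integrable function supported in
the closed unit disc. As $\hat k$ is continuous, it vanishes for
$|\xi|\ge1$.

Let $\Si(x)=\int_0^xs^{-1}\sin s\,ds$. From
$$m(r)=\frac\pi4\cos r\,\Big(\frac1{r+\pi/2}-\frac1{r-\pi/2}\Big)$$
and the positivity of $m$ on $[0,3\pi/2)$ we get
$$\int_0^{3\pi/2}|m|\,dr=\frac\pi4\big(\Si(\pi)+\Si(2\pi)\big).$$
The remaining integral telescopes:
$$\int_{3\pi/2}^\infty|m|\,dr
=\frac\pi4\int_\pi^{2\pi}\frac{|\sin s|}{s}\,ds
=\frac\pi4\big(\Si(\pi)-\Si(2\pi)\big).$$
Since $\Si(\pi)=1.85193\ldots$, it follows that
$\int_0^\infty|m|\,dr=\frac\pi2\Si(\pi)<2.91$.

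The product formula for the cosine gives
$m(r)=\prod_{j\ge1}(1-\theta_jx)$, where $x=r^2/R^2$ and
$\theta_j=R^2\pi^{-2}(j+\frac12)^{-2}$. Here $0<\theta_j<1$, because
$R<3\pi/2$, and
$$\sum_{j\ge1}\theta_j=R^2\Big(\frac12-\frac4{\pi^2}\Big)=1.91\ldots<2 .$$
By Bernoulli's inequality, $1-\theta_jx\ge(1-x)^{\theta_j}$ for
$0\le x\le1$. Thus $m\ge m_0$ on $[0,R]$, and the integral in \eqref{L1}
equals
$$\int_0^\infty|m|\,dr-\frac{8R}{15}<2.91-2.4=0.51 .\qedhere$$
\end{proof}

\begin{proof}[Proof of Lemma \ref{plane}]
Take $k$ from Lemma~\ref{kernel}. Let $f(r)$ be the mean of $w$ over the
circle $|t|=r$. By \eqref{w}, $\|f\|\le1$ and $\|f'\|\le v$. Integration
by parts turns \eqref{zero} into
$$0=-\int_0^\infty m'f\,dr=f(0)+\int_0^\infty mf'\,dr .$$
Therefore
$$\bar f:=-\int_0^Rm_0'f\,dr=f(0)+\int_0^\infty m_0f'\,dr
=\int_0^\infty(m_0-m)f'\,dr ,$$
and $\|\bar f\|\le0.51\,v$ by \eqref{L1}.

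Apply Lemma~\ref{disc} to the map $t\mapsto w(Rt)$. It has norm $1$, and
its gradient has norm at most $Rv$. Since $m_0(Rr)=y^2$, its mean with the
weight $2y$ is exactly $\bar f$. In view of \eqref{b},
$$2.53\le\frac{R^2v^2}{4}+\frac{21}{5}(0.51)^2v^2
=(5.0625+1.09242)\,v^2\le6.155\,v^2 .\qedhere$$
\end{proof}

\begin{proof}[Proof of Lemma \ref{gauss}]
Let $h_0(t)=(2\pi\sigma^2)^{-N/4}e^{-|t|^2/4\sigma^2}$. Then $h_0^2$ is
the centered Gaussian density with covariance $\sigma^2I$. The square of
the unitary Fourier transform of $h_0$ is the centered Gaussian density
with covariance $(4\sigma^2)^{-1}I$, and its mass outside the ball
$|\xi|\le1/2$ equals $\eta$.

Cut the Fourier transform of $h_0$ off outside this ball, transform back,
and normalize in $L^2$. This gives a real function $h$ with $\|h\|_2=1$
and $\langle h,h_0\rangle=\sqrt{1-\eta}$. The kernel $k=h^2$ is
admissible, because $\hat k$ is a convolution of two $L^2$ functions
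supported in the ball $|\xi|\le1/2$. Moreover,
$$\|k-h_0^2\|_1\le\|h-h_0\|_2\,\|h+h_0\|_2=2\sqrt\eta .$$
So \eqref{w} and \eqref{zero} imply $\|\int h_0^2w\,dt\|^2\le4\eta$. On
the other hand, the Gaussian Poincar\'e inequality \cite[Ch.~4]{BGL},
applied to each coordinate of $w$, gives
$$\int h_0^2\|w\|^2dt-\Big\|\int h_0^2w\,dt\Big\|^2
\le\sigma^2\int h_0^2\|\nabla w\|^2dt .$$
Hence $1-4\eta\le\sigma^2v^2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{path}]
A continuous path of orthogonal projections becomes constant after
conjugation by a suitable continuous path of unitaries. So we may assume
that $p(\tau)=p$ for all $\tau$. Put $Y^i=Y(i/L)$, with $L$ so large that
$\|Y^{i+1}-Y^i\|\le\varepsilon$ for $0\le i<L$. Let $P^i$ and $Q^i$ be the
compressions of $Y^i$ to $\Ran p$ and $\ker p$. Thus $P^0=Y'(0)$ and
$P^L=Y'(1)$. The off-diagonal part of $Y^i$ is $(2p-I)[p,Y^i]$, so
$$\|Y^i-P^i\oplus Q^i\|\le v .$$

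Let $G=Y^1\oplus\dots\oplus Y^L$ and $Q=Q^1\oplus\dots\oplus Q^L$. After
the summands are reordered, the commuting tuples $P^0\oplus G$ and
$P^L\oplus G$ lie within distance $v$ of
$$P^0\oplus P^1\oplus\dots\oplus P^{L-1}\oplus P^L\oplus Q
\quad\text{and}\quad
P^1\oplus P^2\oplus\dots\oplus P^L\oplus P^L\oplus Q,$$
respectively. These two tuples act in the same space and differ by at most
$\varepsilon$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{bott}]
We use the standard projection that represents the index of an odd
operator (compare \cite{CM}). Let
$$D_j=\mathsf g^{\otimes(j-1)}\otimes\mathsf d\otimes I^{\otimes(M-j)},
\qquad D=D_1+\dots+D_M .$$
Since $\mathsf d\mathsf g=-\mathsf g\mathsf d$, the $D_j$ anticommute with
each other and with $\Gamma$. Therefore $D^2=\sum D_j^2$ multiplies
$e_\omega$ by the number of nonzero letters of $\omega$. In particular,
$\ker D$ is spanned by $e_{0\dots0}$, and $\Gamma=1$ there. Since
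$\mathsf x$ commutes with $\mathsf g$, we have $[D,X_j]=[D_j,X_j]$, and
this operator has norm $\|[\mathsf d,\mathsf x]\|=1$. Hence
\begin{equation}\label{DX}
\|[D,X]\|\le\sqrt M .
\end{equation}

Fix a smooth odd function $\Phi$ on $\mathbb R$ with $\Phi(s)=\pi$ for
$s\ge1$. The smooth functions $h_1=1+\cos\Phi$ and $h_2=\sin\Phi$ vanish
for $|s|\ge1$. Put
$$\Delta=\tfrac12\Big(\Gamma\,h_1(D/\sqrt\ell)+h_2(D/\sqrt\ell)\Big).$$
Even functions of $D$ commute with $\Gamma$, and odd functions anticommute
with it. So $\Delta$ is Hermitian, and
$$2\Delta-\Gamma=\Gamma\cos\Phi(D/\sqrt\ell)+\sin\Phi(D/\sqrt\ell)$$
has square $I$. This proves (a).

The operator $\Delta$ commutes with $D^2$ and vanishes where
$D^2\ge\ell$, so its range lies in $\mathcal E_{\ell-1}$. The term
$h_2(D/\sqrt\ell)$ anticommutes with $\Gamma$ and has trace zero. On each
eigenspace of $D^2$ with nonzero eigenvalue, $D$ is invertible and
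anticommutes with $\Gamma$, so $\Gamma$ has trace zero there. Only
$\ker D$ contributes, and $\tr\Delta=h_1(0)/2=1$. This proves (b).

Finally, the formula
$$[e^{isD},X_j]=i\int_0^se^{i\tau D}[D,X_j]\,e^{i(s-\tau)D}\,d\tau$$
and \eqref{DX} give $\|[e^{isD},X]\|\le|s|\sqrt M$. Write
$h_l(x)=\int\phi_l(s)e^{isx}ds$, $l=1,2$, with Schwartz functions
$\phi_l$. Since $\Gamma$ commutes with $X$, we obtain (c) with
$$C_0=\frac12\int|s|\,\big(|\phi_1(s)|+|\phi_2(s)|\big)\,ds .\qedhere$$
\end{proof}

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $A,B$ be commuting pairs with $d(A,B)>0$. Multiplying both by a
positive number, we may assume that $d(A,B)=1$. By Lemmas \ref{null} and
\ref{plane}, $v=\|A-B\|$ satisfies $6.155\,v^2\ge2.53$. Hence
\begin{equation}\label{c2}
c_2^2\le6.155/2.53<2.433<1.56^2 .
\end{equation}

Now identify a normal matrix with the pair formed by its real and
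imaginary parts, and $\mathbb C$ with $\mathbb R^2$. If $V=V_1+iV_2$ is
the difference of two normal matrices, with $V_1,V_2$ Hermitian, then
\begin{equation}\label{reim}
V_1^2+V_2^2=\tfrac12(V^*V+VV^*)\le\|V\|^2I .
\end{equation}
Therefore $c\le c_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
In the same way, Lemmas \ref{null} and \ref{gauss} give
$$c_N^2\le\frac{\sigma^2}{1-4\eta}\qquad\text{whenever }\eta<\frac14 .$$
For $\sigma^2=8N$, Markov's inequality gives $\eta\le1/8$, so
$c_N\le4\sqrt N$. For $\sigma^2=(1+\varepsilon)N$, the law of large
numbers gives $\eta\to0$ as $N\to\infty$, so
$\limsup c_N/\sqrt N\le1$.

It remains to prove the lower bound. Since $c_N\ge1$, we may assume that
$N=M+1$ with $M\ge64$. Put $\ell=\lfloor M/64\rfloor$, so that
$M/128\le\ell\le M/64$.

\smallskip
\emph{Step 1. Two distant sets with the same low moments.}
We claim that there are nonempty sets $\Omega,\Omega'\subset\{-1,1\}^M$
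such that

(i) every product of at least one and at most $2\ell$ distinct coordinates
has mean zero on $\Omega$ and on $\Omega'$;

(ii) any $x\in\Omega$ and $x'\in\Omega'$ differ in more than $M/5$
coordinates.

This is the Gilbert--Varshamov argument (see \cite{MS}). We use the bound
$\sum_{i\le\theta M}\binom Mi\le2^{H(\theta)M}$ for $\theta\le1/2$, where
$H$ is the binary entropy. Note that $H(1/32)<0.21$ and $H(1/5)<0.73$.

Let $q=\lceil M/4\rceil$. Choose vectors $g_1,\dots,g_M\in\mathbb F_2^q$
one at a time, so that none is a sum of fewer than $2\ell$ earlier ones
(the empty sum included). This is possible, since at each step at most
$2^{0.21M}<2^q$ vectors are excluded. Then any $2\ell$ of the $g_j$ are
linearly independent, so the multiplicative group
$$\Omega=\big\{\big((-1)^{g_j\cdot z}\big)_{j=1}^M:\ z\in\mathbb F_2^q\big\}$$
and all its cosets satisfy (i). At most $2^q\,2^{0.73M}<2^M$ points of the
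cube lie within Hamming distance $M/5$ of $\Omega$. Take for $\Omega'$ the
coset of any other point. Then (ii) holds.

\smallskip
\emph{Step 2. Two copies of the model.}
Equip $\Omega$ with the uniform probability measure, and let
$$\mathcal H_\Omega=\bigoplus_{J\subset\{1,\dots,M\},\ |J|\le\ell}L^2(\Omega).$$
On the summand with index $J$, let $\tilde\Gamma=(-1)^{|J|}$. On the same
summand, let $Y_j$ be multiplication by the coordinate $x_j$ if
$j\notin J$, and $0$ if $j\in J$. Then $Y=(Y_1,\dots,Y_M)$ is a commuting
tuple, and it commutes with $\tilde\Gamma$.

If $\omega$ has at most $\ell$ nonzero letters, let $\iota e_\omega$ be
the function $\prod_{\omega_j=1}x_j$, placed in the summand with index
$J=\{j:\omega_j=2\}$. Put $\iota e_\omega=0$ for all other $\omega$. By
(i), the map $\iota:\mathcal E\to\mathcal H_\Omega$ is isometric on
$\mathcal E_\ell$. It follows directly from the definitions that
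\begin{equation}\label{inter}
\tilde\Gamma\iota=\iota\Gamma,\qquad
Y_j\,\iota=\iota X_j\quad\text{on }\mathcal E_{\ell-1}.
\end{equation}

Repeat the construction for $\Omega'$, obtaining $\mathcal H_{\Omega'}$
and $\iota'$. From now on $Y$ and $\tilde\Gamma$ denote the direct sums
acting in $\mathcal H=\mathcal H_\Omega\oplus\mathcal H_{\Omega'}$. For
$0\le\theta\le\pi/2$ the map
$$\iota_\theta u=(\cos\theta\;\iota u,\ \sin\theta\;\iota'u)$$
is isometric on $\mathcal E_\ell$, vanishes on $\mathcal E_\ell^\perp$,
and satisfies \eqref{inter}. With $\Delta$ from Lemma~\ref{bott}, put
$$p_\theta=\tfrac12(I-\tilde\Gamma)+\iota_\theta\Delta\iota_\theta^* .$$

The subspace $\iota_\theta\mathcal E_\ell$ reduces $p_\theta$. On it,
$p_\theta$ is unitarily equivalent to the restriction of
$\frac12(I-\Gamma)+\Delta$ to the invariant subspace $\mathcal E_\ell$. On
its orthogonal complement, $p_\theta=\frac12(I-\tilde\Gamma)$. So
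$p_\theta$ is an orthogonal projection.

Since $\Ran\Delta\subset\mathcal E_{\ell-1}$, \eqref{inter} gives
$Y_j\iota_\theta\Delta\iota_\theta^*=\iota_\theta X_j\Delta\iota_\theta^*$.
Subtracting this identity from its adjoint, we get
$[p_\theta,Y_j]=\iota_\theta[\Delta,X_j]\iota_\theta^*$. Hence
\begin{equation}\label{comm}
\|[p_\theta,Y]\|\le v_0:=C_0\sqrt{128}.
\end{equation}

The projections $p_0$ and $p_{\pi/2}$ are block diagonal with respect to
$\mathcal H_\Omega\oplus\mathcal H_{\Omega'}$. Because $\tr\Delta=1$,
\begin{equation}\label{rank}
\operatorname{rank}\big(p_0|_{\mathcal H_\Omega}\big)
=\operatorname{rank}\big(p_{\pi/2}|_{\mathcal H_\Omega}\big)+1 .
\end{equation}

\smallskip
\emph{Step 3. Separation of the spectra.}
Let $Z=\sqrt M$ on $\mathcal H_\Omega$ and $Z=-\sqrt M$ on
$\mathcal H_{\Omega'}$. Consider the commuting $N$-tuples
$$W(s)=\big(sY_1,\dots,sY_M,(1-s)Z\big),\qquad0\le s\le1 .$$
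Let $S$ be the union, over all $s$, of their joint spectra on
$\mathcal H_\Omega$, and let $S'$ be the same union for
$\mathcal H_{\Omega'}$. Points of $S$ and $S'$ have the form
$$\big(s\xi,(1-s)\sqrt M\big)\quad\text{and}\quad
\big(s'\xi',-(1-s')\sqrt M\big),$$
where $\xi$ and $\xi'$ are obtained from points of $\Omega$ and $\Omega'$
by replacing at most $\ell$ coordinates with $0$. By (ii),
$$|\xi-\xi'|^2\ge4(M/5-2\ell)>M/2 .$$
Since $|\xi|,|\xi'|\le\sqrt M$, we also have
$$|s\xi-s'\xi'|+(2-s-s')\sqrt M\ge|\xi-\xi'| .$$
The distance between the two points is at least $1/\sqrt2$ times the
left-hand side. Therefore
\begin{equation}\label{sep}
\dist(S,S')\ge\sqrt M/2 .
\end{equation}

\smallskip
\emph{Step 4. Moving one eigenvalue across the gap.}
Join the following three paths of pairs into one:
\begin{align*}
&(W(s),p_0), &&s\text{ going from }0\text{ to }1;\\
&(W(1),p_\theta), &&\theta\text{ going from }0\text{ to }\pi/2;\\
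&(W(s),p_{\pi/2}), &&s\text{ going from }1\text{ to }0 .
\end{align*}
The projections $p_0$ and $p_{\pi/2}$ commute with $Z$, and the last
member of $W(1)$ is zero. So by \eqref{comm} the commutator has norm at
most $v_0$ along the whole path, and it vanishes at both ends.
Lemma~\ref{path} with $\varepsilon=1$ gives commuting $N$-tuples $A,B$
with $\|A-B\|\le2v_0+1$.

All joint eigenvalues of $A$ and $B$ lie in $S\cup S'$. By \eqref{rank},
$A$ has exactly one more eigenvalue in $S$ than $B$ has, counting
multiplicities. So every matching pairs some point of $S$ with a point of
$S'$, and $d(A,B)\ge\sqrt M/2$ by \eqref{sep}. Thus
$$c_N\ge\frac{\sqrt{N-1}}{4v_0+2},$$
where $v_0$ is an absolute constant. This completes the proof.
\end{proof}

\section{Miscellaneous}

1. Lemma~\ref{plane} does not use the dimension of the space, so
Theorem~\ref{T1} has a version for operators. It compares the ranks of
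their spectral projections.

\begin{Corollary}
Let $A\ne B$ be bounded normal operators in a Hilbert space, with spectral
measures $E_A$ and $E_B$. Let $S\subset\mathbb C$ be a nonempty closed
set, and let
$$\mathcal O=\{z:\ \dist(z,S)<1.56\,\|A-B\|\}.$$
Then $\dim\Ran E_B(S)\le\dim\Ran E_A(\mathcal O)$.
\end{Corollary}

\begin{proof}
We may assume that $\|A-B\|=1/1.56$. Regard $A$ and $B$ as commuting
pairs, and put $K=\int k(t)U(t)\,dt$ with $k$ from Lemma~\ref{plane}. By
\eqref{reim}, \eqref{w} holds with $v=1/1.56$. Since
$6.155\,v^2<2.53$, that lemma shows that $K$ is injective.

Let $u\in\Ran E_B(S)$ and $u'\in\Ran E_A(\mathbb C\setminus\mathcal O)$.
Then
$$\langle Ku,u'\rangle=\int k(t)\,
\langle e^{it\cdot B}u,e^{it\cdot A}u'\rangle\,dt .$$
On these two spectral subspaces, approximate $B$ and $A$ in norm by normal
operators with finite spectra contained in $S$ and in
$\mathbb C\setminus\mathcal O$, respectively. For the approximants the
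integral vanishes term by term, as in \eqref{entries}. By dominated
convergence, $\langle Ku,u'\rangle=0$. So $K$ maps $\Ran E_B(S)$
injectively into $\Ran E_A(\mathcal O)$, and the polar decomposition gives
an isometry from the first space into the second.
\end{proof}

2. In \cite{MP,Pr} a tuple $V$ of Hermitian matrices is measured by the
Clifford norm $\|\sum V_j\otimes\gamma_j\|$, where the $\gamma_j$ are
anticommuting Hermitian unitaries. The normalized partial trace of
$(\sum V_j\otimes\gamma_j)^2$ over the second factor is $\sum V_j^2$, so
the Clifford norm is at least $\|V\|$. The upper bounds of
Theorem~\ref{T2} therefore hold for it as well. Our lower bound concerns
the norm in \eqref{cN}, and we make no claim about the order of growth for
the Clifford norm.

\smallskip
3. For normal matrices the known range is now $1.018<c<1.56$, and the exact
value remains open. The function $m_0$ and the weights in
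Lemma~\ref{disc} were chosen so that every step can be checked by hand.
We do not claim that they are optimal.

\begin{thebibliography}{99}

\bibitem{BGL} D.~Bakry, I.~Gentil and M.~Ledoux, \emph{Analysis and
Geometry of Markov Diffusion Operators}, Springer, 2014.

\bibitem{Be} I.~D.~Berg, On approximation of normal operators by weighted
shifts, Michigan Math. J. \textbf{21} (1974), 377--383.

\bibitem{Bh} R.~Bhatia, \emph{Matrix Analysis}, Springer, 1997.

\bibitem{BB} R.~Bhatia and T.~Bhattacharyya, A generalization of the
Hoffman--Wielandt theorem, Linear Algebra Appl. \textbf{179} (1993),
11--17.

\bibitem{BDK} R.~Bhatia, C.~Davis and P.~Koosis, An extremal problem in
Fourier analysis with applications to operator theory, J. Funct. Anal.
\textbf{82} (1989), 138--150.

\bibitem{BDM} R.~Bhatia, C.~Davis and A.~McIntosh, Perturbation of
spectral subspaces and solution of linear operator equations, Linear
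Algebra Appl. \textbf{52/53} (1983), 45--67.

\bibitem{CM} A.~Connes and H.~Moscovici, Cyclic cohomology, the Novikov
conjecture and hyperbolic groups, Topology \textbf{29} (1990), 345--388.

\bibitem{DM} P.~Djakov and B.~Mityagin, Deviations of Riesz projections of
Hill operators with singular potentials, arXiv preprint, February 2008.

\bibitem{Ho} J.~Holbrook, Spectral variation of normal matrices, Linear
Algebra Appl. \textbf{174} (1992), 131--144.

\bibitem{HB} L.~H\"ormander and B.~Bernhardsson, An extension of Bohr's
inequality, in: \emph{Boundary Value Problems for Partial Differential
Equations and Applications}, Masson, 1993, 179--194.

\bibitem{MS} F.~J.~MacWilliams and N.~J.~A.~Sloane, \emph{The Theory of
Error-Correcting Codes}, North-Holland, 1977.

\bibitem{Mc} R.~McEachin, Closing the gap in a subspace perturbation
bound, Linear Algebra Appl. \textbf{180} (1993), 7--15.

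\bibitem{MP} A.~McIntosh and A.~Pryde, A functional calculus for several
commuting operators, Indiana Univ. Math. J. \textbf{36} (1987), 421--439.

\bibitem{Pr} A.~J.~Pryde, Inequalities for the joint spectrum of
simultaneously triangularizable matrices, Proc. Centre Math. Appl.
Austral. Nat. Univ. \textbf{29} (1992), 196--207.

\bibitem{Ta} Q.~Tang, A truncated singular-value bound for spectral
variation of normal matrices, arXiv:2609.09177 (2026).

\bibitem{Vo} D.~Voiculescu, A note on quasi-diagonal $C^*$-algebras and
homotopy, Duke Math. J. \textbf{62} (1991), 267--271.

\end{thebibliography}

\end{document}
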